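\documentclass[10pt,twoside,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oC}{\overline{\mathbb{C}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ET}{\mathbf{ET}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\cws}{\stackrel{*}{\rightarrow}}

\begin{document}

\title{\large\bf Multipoint Pad\'e Approximants to Complex Cauchy Transforms with Measurable Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
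\maketitle

\begin{abstract}
Let
\[F(z)=\int\frac{d\lambda(x)}{z-x}+R(z),\]
where $\lambda$ is a complex measure with compact support in $\R$ and $R$ is rational. We give conditions under which the diagonal multipoint Pad\'e approximants to $F$ converge in capacity, at the rate given by a Green potential, and their poles are distributed like the balayage of the interpolation points. If the support is a finite union of intervals, it suffices that the density of $\lambda$ be nonzero almost everywhere: nothing is required of its argument. On a general support it suffices that $|\lambda|$ be regular in the sense of Stahl and Totik and that the argument be continuous almost everywhere with respect to the equilibrium measure. The two conditions can be mixed, and the interpolation points need be conjugate-symmetric only in the limit. The first condition is sharp: for a non-atomic measure $\mu$ with support $[-1,1]$, the conclusions hold for all $\lambda$ with $|\lambda|=\mu$ if and only if $d\mu/dx>0$ almost everywhere.
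\smallskip
\newline
{\em AMS Classification:} primary 41A21, 42C05; secondary 30E10, 31A15.
\end{abstract}

\section{Introduction}

The subject of this paper is the convergence of diagonal multipoint Pad\'e approximants $\Pi_n$ to
\begin{equation}\label{eq:F}
F(z)=\int\frac{d\lambda(x)}{z-x}+R(z).
\end{equation}
Here $\lambda$ is a complex measure with compact support $S\subset\R$, and $R$ is a rational function vanishing at infinity. We ask how much has to be known about the argument of $\lambda$ for the approximants to converge.

For positive $\lambda$ and $R\equiv0$ the theory is classical. Uniform convergence off the convex hull of $S$ is due to A.~A.~Markov \cite{Mar95} for interpolation at infinity, and to A.~A.~Gonchar and G.~L\'opez Lagomasino \cite{GL78} for conjugate-symmetric schemes. The rate of convergence and the distribution of the poles are those predicted by potential theory when $\lambda$ belongs to the class $\Reg$ of H.~Stahl and V.~Totik \cite{StT}. The oldest criterion for this, found by P.~Erd\H{o}s and P.~Tur\'an \cite{ET40a}, is that $S$ be an interval on which $d\lambda/dx>0$ almost everywhere. The effect of the summand $R$ was studied by Gonchar \cite{Gon75a} and E.~A.~Rakhmanov \cite{Rakh77}.

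For complex $\lambda$ the denominators of $\Pi_n$ have no extremal property, and in general their zeros can behave wildly; see \cite{St91} and \cite[Sec.~14]{Tot05}. All convergence theorems known to us restrict the oscillation of the argument. Strong asymptotics are available for smooth densities \cite{NS77,Ap02}, down to Dini-continuous ones \cite{BY09,Yat10}. A.~Magnus \cite{Mag87} proved uniform convergence of classical approximants when the density is the product of an a.e.\ positive weight on an interval and a continuous non-vanishing function. The theory of Stahl \cite{St86} and of Gonchar and Rakhmanov \cite{GR87} gives convergence in capacity on general symmetric contours, for densities that are continuous and nonzero outside a set of capacity zero. Singular measures and disconnected supports were reached by L.~Baratchart, R.~K\"ustner and Totik \cite{BKT05,Kus03}, under the assumption that the argument has bounded variation.

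The work closest to ours is that of Baratchart and M.~Yattselev \cite{BY08}, which builds on \cite{BKT05}. They obtain the limit distribution of the poles and convergence in capacity for (\ref{eq:F}) under the following hypotheses: the argument of $\lambda$ has bounded variation; $S$ is regular for the Dirichlet problem; $|\lambda|([x-\delta,x+\delta])\ge c\delta^L$ for $x\in S$ and $0<\delta<1$; and the interpolation points approach a symmetric distribution of finite energy at the rate $O(1/n)$.

We prove that the Erd\H{o}s--Tur\'an criterion holds for complex measures as it stands. If $S$ is an interval and $d\lambda/dx\ne0$ almost everywhere, the same conclusions hold for an arbitrary measurable argument. This appears to be new even for classical approximants and densities with values $\pm1$. It is a special case of a theorem that also covers every $\lambda$ with $|\lambda|\in\Reg$ and almost everywhere continuous argument, and so all the measures of \cite{BY08}. The regularity of $S$, the finiteness of the energy and the rate $O(1/n)$ are not needed. Conversely, if a non-atomic $\mu\in\Reg$ on $[-1,1]$ has zero density on a set of positive length, then some change of signs in $\mu$ makes the approximants diverge in capacity on every disk off the segment. One result of \cite{BY08} is not extended here, namely the bound, in terms of the variation of the argument, on the number of poles away from $S$. Under our hypotheses we prove only that this number is $o(n)$.

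The proofs in \cite{St86,GR87,BKT05,BY08} contradict the orthogonality relations with a single test polynomial, which requires pointwise control of the argument. We use instead a whole space of test polynomials and count dimensions. Orthogonality makes a certain sesquilinear form vanish on a subspace of small codimension, which bounds its trace from above. The trace is also an integral against a Christoffel--Darboux kernel, and this integral depends on the argument of $\lambda$ only in the mean.

Several ingredients come from earlier work. Traces are used in a similar way in the distribution theory of Toeplitz forms \cite{GS58}. Lemma~\ref{lem:mean} adapts the Christoffel function bounds of A.~M\'at\'e and P.~Nevai \cite{MN80} and Totik \cite{Tot00}, and B.~Simon's way of combining them with weak convergence \cite{Sim09}. Correcting the argument by a polynomial factor, and deriving the lower bound for the error from a contour integral, are ideas from \cite{BKT05,BY08}. Placing an equilibrium measure in the field of the unknown zero distribution goes back to \cite{St86,GR87}.

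\section{Pad\'e Approximation}

We first specify the measures and the interpolation schemes. The facts from potential theory that we use are stated in the appendix.

Let $\lambda$ be a complex Borel measure whose support $S\subset\R$ is compact and has positive capacity. Let $I$ be the convex hull of $S$ and $\omega_S$ its equilibrium measure. Write
\[
\mu:=|\lambda|=w\,dx+\mu_{\rm sing},\qquad d\lambda=h\,d\mu,
\]
where $\mu_{\rm sing}$ is singular and $h$ is a unimodular Borel function on $S$. Let $D_h$ be the set of points where $h$, as a function on $S$, is discontinuous. We say that $\lambda$ belongs to the class $\ET$ if
\begin{itemize}
\item[(1)] {\it $\mu\in\Reg$;}
\item[(2)] {\it for some choice of $h$, the restriction of $\omega_S$ to $D_h$ is absolutely continuous with respect to $w\,dx$.}
\end{itemize}
The two extreme cases are the following.
\begin{itemize}
\item[(A)] {\it $\omega_S$ is absolutely continuous with respect to $w\,dx$, and $h$ is arbitrary.} Then (1) is automatic by \ref{A:reg}. This case occurs when $S$ is a finite union of intervals and $w>0$ a.e.\ on $S$.
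\item[(B)] {\it $\mu\in\Reg$ and $h$ is continuous $\omega_S$-almost everywhere.} This includes the class $\mathbf{BVT}$ of \cite{BY08}: its mass condition implies (1) by \ref{A:reg}, and a function of bounded variation has only countably many discontinuities.
\end{itemize}

Let $F$ be given by (\ref{eq:F}). Denote by $Q_s$ the monic denominator of $R$, by $s$ its degree and by $S'$ its zero set, which may meet $S$. An {\it interpolation scheme} is a sequence of collections $\{\zeta_{1,n},\dots,\zeta_{2n,n}\}\subset\oC\setminus(S\cup S')$, repetitions allowed. Let $v_{2n}$ be a polynomial whose zeros are the finite points of the $n$-th collection, and let $\Pc_n$ be the space of polynomials of degree at most $n$. There exist $p_n,q_n\in\Pc_n$, $q_n\not\equiv0$, such that
\begin{equation}\label{eq:def}
\frac{q_nF-p_n}{v_{2n}}\ \text{ is holomorphic in }\C\setminus(S\cup S')\text{ and is }O(z^{-n-1})\text{ at }\infty.
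\end{equation}
The quotient $\Pi_n:=p_n/q_n$ does not depend on the solution chosen and is the $n$-th {\it diagonal multipoint Pad\'e approximant}. It is called {\it classical} if all $\zeta_{j,n}=\infty$.

We call the scheme {\it admissible} if some open neighborhood $N$ of $S$ contains no interpolation points, if
\[
\sigma_n:=\frac1{2n}\sum_{j=1}^{2n}\delta_{\zeta_{j,n}}\cws\sigma\quad\text{on }\oC,
\]
and if the probability measure $\sigma$ satisfies
\begin{equation}\label{eq:sym}
\int\im\frac1{x-\zeta}\,d\sigma(\zeta)=0,\qquad x\in N\cap\R.
\end{equation}
Every conjugate-symmetric $\sigma$ satisfies (\ref{eq:sym}). The schemes of \cite{BY08} are admissible: there the corresponding integral for $\sigma_n$ is $O(1/n)$ on $I$, so (\ref{eq:sym}) holds on $I$ and, by analyticity, near $I$.

Let $\hs$ be the balayage of $\sigma$ onto $S$, and $G^\sigma$ the Green potential of $\sigma$ in $\oC\setminus S$. The first theorem describes the poles.

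\begin{thm}\label{thm:poles}
Let $F$ be given by (\ref{eq:F}) with $\lambda\in\ET$, and let $\Pi_n$ be its approximants for an admissible scheme. Then the counting measures of the poles of $\Pi_n$, divided by $n$, converge weak$^*$ on $\oC$ to $\hs$.
\end{thm}

The second gives convergence and its exact rate.

\begin{thm}\label{thm:cap}
Under the hypotheses of Theorem~\ref{thm:poles},
\begin{equation}\label{eq:rate}
|F-\Pi_n|^{1/2n}\to e^{-G^\sigma}\quad\text{in capacity in }\C\setminus(S\cup\supp\sigma).
\end{equation}
Moreover, if $K\subset\C\setminus S$ is compact and $\theta>\max_Ke^{-G^\sigma}$, then
\begin{equation}\label{eq:upper}
\cp\{z\in K:\ |F-\Pi_n|(z)\ge\theta^{2n}\}\to0.
\end{equation}
In particular, $\Pi_n\to F$ in capacity in $\C\setminus S$.
\end{thm}

The support of $\sigma$ has to be excluded in (\ref{eq:rate}); see Section~\ref{sec:ex}. The simplest instance of the two theorems is the following.

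\begin{cor}\label{cor:L1}
Let $d\lambda=f\,dx$, where $f\in L^1[-1,1]$ is complex-valued and nonzero almost everywhere. Then the poles of the classical Pad\'e approximants to (\ref{eq:F}) have the arcsine limit distribution, and $|F-\Pi_n|^{1/2n}\to|z-\sqrt{z^2-1}|<1$ in capacity in $\C\setminus[-1,1]$.
\end{cor}

The polar singularities of $F$ are recovered as well.

\begin{thm}\label{thm:attr}
Under the hypotheses of Theorem~\ref{thm:poles}, let $\eta\notin S$ be a pole of $R$ of multiplicity $m(\eta)$. Then every neighborhood of $\eta$ contains at least $m(\eta)$ poles of $\Pi_n$ for all large $n$.
\end{thm}

The next theorem shows that, on a segment, (A) is the exact condition under which the argument is irrelevant.

\begin{thm}\label{thm:sharp}
Let $\mu=w\,dx+\mu_{\rm sing}$ be a finite positive measure without atoms and with support $[-1,1]$. Consider classical approximants, with $R\equiv0$. The conclusions of Theorems~\ref{thm:poles} and \ref{thm:cap} hold for every $\lambda$ with $|\lambda|=\mu$ if and only if $w>0$ almost everywhere on $[-1,1]$.

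If $\mu\in\Reg$ and $w=0$ on a subset of $[-1,1]$ of positive length, there are $a>0$ and a Borel function $h:[-1,1]\to\{-1,1\}$ with the following property for $d\lambda=h\,d\mu$. Every open disk in $\C\setminus[-1,1]$ contains a closed disk $\Delta$ such that, along a subsequence, $\Pi_n$ has at least $an$ poles in $\Delta$ and $\min_\Delta|\Pi_n|\to\infty$.
\end{thm}

As usual, the problem reduces to one about orthogonal polynomials. By (\ref{eq:def}), the function
\begin{equation}\label{eq:W}
W_n:=Q_s(q_nF-p_n)/v_{2n}
\end{equation}
is holomorphic in $\C\setminus S$ and is $O(z^{s-n-1})$ at infinity. Let $n>s$ and $P\in\Pc_{n-s}$. Apply Cauchy's formula to $PW_n$ outside a contour in $N$ surrounding $S$. The polynomial $Q_s(q_nR-p_n)$ contributes nothing, and Fubini's theorem gives
\begin{equation}\label{eq:herm}
P(z)W_n(z)=\int\frac{(PQ_sq_n)(x)}{v_{2n}(x)}\frac{d\lambda(x)}{z-x},\qquad z\in\C\setminus S.
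\end{equation}
If $\deg P<n-s$, the left side is $O(z^{-2})$. Hence
\begin{equation}\label{eq:orth}
\int PQ_sq_n\frac{d\lambda}{v_{2n}}=0,\qquad P\in\Pc_{n-s-1}.
\end{equation}

\begin{thm}\label{thm:zeros}
Let $\lambda\in\ET$, let the scheme be admissible, and let $q_n\in\Pc_n$ be any nonzero polynomials satisfying (\ref{eq:orth}). Then the counting measures of the zeros of $q_n$, divided by $n$, converge weak$^*$ on $\oC$ to $\hs$.
\end{thm}

\section{Proofs}

The statements are invariant under real affine changes of variable. Until the proof of Theorem~\ref{thm:sharp} we therefore assume that $S\subset(-1/2,1/2)$ and that $N$ lies in the unit disk. To accommodate zeros near infinity, put
\[
l_\zeta(z):=\frac{z-\zeta}{\max\{1,|\zeta|\}},\quad l_\infty:=1,\qquad U^\alpha(z):=-\int\log|l_\zeta(z)|\,d\alpha(\zeta),
\]
for finite positive measures $\alpha$ on $\oC$. For measures on the closed unit disk, $U^\alpha$ is the usual logarithmic potential. The mass of $\alpha$ is written $|\alpha|$. We normalize $q_n$ and $v_{2n}$ to be products of exactly $n$ and $2n$ factors $l_\zeta$. Let $\nu_n$ be the probability measure with mass $1/n$ at each of the $n$ points $\zeta\in\oC$ that occur in $q_n$. Then
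\[
|q_n|=\exp\{-nU^{\nu_n}\},\qquad |v_{2n}|=\exp\{-2nU^{\sigma_n}\}.
\]

We also need smoothed potentials. Fix a smooth radial probability density on the unit disk, rescale it to radius $r$, and let $\log_r$ be its convolution with $\log|\cdot|$. Set
\[
U_r^\alpha(z):=\int\big(\log^+|\zeta|-\log_r(z-\zeta)\big)\,d\alpha(\zeta),
\]
the integrand being $0$ at $\zeta=\infty$. Then $U_r^\alpha\uparrow U^\alpha$ as $r\downarrow0$, and $U^\alpha_r(z)=U^\alpha(z)$ when $\dist(z,\supp\alpha)\ge r$. If $\alpha_n\cws\alpha$ on $\oC$, then $U_r^{\alpha_n}\to U_r^\alpha$ locally uniformly with all derivatives, and $U^{\alpha_n}\to U^\alpha$ in $L^1_{\rm loc}(\C)$.

For a positive measure $\rho$ on $\R$, let $\phi_j(\rho;\cdot)$ be its orthonormal polynomials, and put
\[
K_m(\rho;z):=\sum_{j<m}|\phi_j(\rho;z)|^2=\max\Big\{|P(z)|^2:\ P\in\Pc_{m-1},\ \int|P|^2d\rho\le1\Big\}.
\]
The equilibrium measure of mass $t$ on $S$ in the external field $V$ is denoted by $\gamma(V,t)$, and its constant by $c(V,t)$; see \ref{A:eq}. We write $f^*(z):=\overline{f(\bar z)}$. The lemmas below remain valid when $n$ runs through a subsequence.

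The first lemma concerns positive measures. Parts (b) and (c) are of a standard type (compare \cite[Ch.~3]{StT}); we prove them in the form we need.

\begin{lem}\label{lem:var}
Let $\mu\in\Reg$ have support $S$. Let $V_n\to V$ in $C^2[-1,1]$ be real functions, and let $m_n/n\to t>0$. Put $d\mu_n:=e^{-2nV_n}d\mu$, $\gamma:=\gamma(V,t)$ and $c:=c(V,t)$.
\begin{itemize}
\item[(a)] There is an integer $d$, depending only on $t$ and $\sup_n\|V_n\|_{C^2}$, such that for large $n$
\[K_{m_n+1}(\mu_n;x)e^{-2nV_n(x)}\le K_{dn}(\mu;x),\qquad x\in S.\]
\item[(b)] Locally uniformly in $\C\setminus I$,
\[\limsup\frac1{2n}\log K_{m_n}(\mu_n;\cdot)\le c-U^\gamma=\lim\frac1n\log|\phi_{m_n}(\mu_n;\cdot)|.\]
\item[(c)] $n^{-1}K_{m_n}(\mu_n;x)\,d\mu_n(x)\cws\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $M:=\sup_n\|V_n''\|_\infty$ and $x\in S$. On $[-1,1]$,
\[
u(y):=V_n'(x)(y-x)+M(y-x)^2\ge V_n(y)-V_n(x).
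\]
Choose a positive integer $k$ that bounds $|u(y)|$ for all $n,x,y$. The polynomial $\ell:=(1-u/k)^k$ satisfies $\ell(x)=1$ and $0\le\ell\le e^{-u}\le e^{V_n(x)-V_n}$ on $[-1,1]$. Fix an integer $d>t+2k$. For large $n$ and $P\in\Pc_{m_n}$ we have $P\ell^n\in\Pc_{dn-1}$, so
\[
|P(x)|^2\le K_{dn}(\mu;x)\int|P\ell^n|^2d\mu\le K_{dn}(\mu;x)\,e^{2nV_n(x)}\int|P|^2d\mu_n.
\]

(b) Let $j_n\le m_n$ be arbitrary. By (a) and \ref{A:reg},
\[
\limsup\frac1n\log|\phi_{j_n}(\mu_n;x)|\le V(x)\quad\text{for q.e. }x\in S.
\]
Pass to a subsequence along which $1/n$ times the logarithm of the leading coefficient tends to some $a\in[-\infty,\infty]$, and the zero counting measures, divided by $n$, tend to some measure $\alpha$ on $I$. Then $|\alpha|\le t$. The lower envelope theorem gives $a-U^\alpha\le V$ q.e.\ on $S$; in particular $a<\infty$. Since $V\le c-U^\gamma$ on $\supp\gamma$, the principle of domination yields
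\begin{equation}\label{eq:dom}
a-U^\alpha\le c-U^\gamma\quad\text{in }\C.
\end{equation}
Off $I$, the left side is the locally uniform limit of $n^{-1}\log|\phi_{j_n}(\mu_n;\cdot)|$. As the $j_n$ were arbitrary, the inequality in (b) follows.

Now take $j_n=m_n$, so that $|\alpha|=t$. Monic orthogonal polynomials minimize the $L^2(\mu_n)$ norm, so comparison with weighted Chebyshev polynomials (\ref{A:eq}) gives $a\ge c$. By (\ref{eq:dom}), $U^\alpha-U^\gamma\ge a-c\ge0$. This function is harmonic in $\oC\setminus I$ and vanishes at infinity. Hence it vanishes identically off $I$, so $a=c$ and $\alpha=\gamma$. This proves the equality in (b).

(c) For a measure $\rho$ on $[-1,1]$, the $j$-th moments of $K_m(\rho;x)d\rho(x)$ and of the zero counting measure of $\phi_m(\rho;\cdot)$ differ by at most $2j$ \cite[Prop.~2.3]{Sim09}. So (c) follows from $\alpha=\gamma$.
\end{proof}

Condition (2) in the definition of $\ET$ enters only through the next lemma.

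\begin{lem}\label{lem:mean}
Let $\lambda\in\ET$ and $d\beta_n:=n^{-1}K_n(\mu;x)\,d\mu(x)$. For every $\eps>0$ there is a polynomial $\tau$ with $|\tau|\le1$ on $S$ such that
\[\limsup_{n\to\infty}\int|h-\tau|\,d\beta_n<\eps.\]
\end{lem}

\begin{proof}
Let $E\subset S$ be a compact set such that $w|_E$ is positive and continuous and $\mu_{\rm sing}(E)=0$. Let $\omega_S'$ be the density of the absolutely continuous part of $\omega_S$. We first show that
\begin{equation}\label{eq:E}
\liminf_{n\to\infty}\beta_n(E)\ge\int_E\omega_S'\,dx.
\end{equation}

Let $L:=\{x\in\R:\dist(x,S)\le\varrho\}$, with $\varrho$ so small that $L\subset(-1/2,1/2)$. This is a finite union of intervals. Put $b:=\lfloor\sqrt n\rfloor$, and let $k_n(x,y)$ be the reproducing kernel of $\Pc_{n-2b-1}$ in $L^2(L,dx)$. Comparison with the Legendre kernel of $[x-\varrho/2,x+\varrho/2]$ gives $k_n(x,x)\le Cn$ whenever $\dist(x,S)\le\varrho/2$. Lebesgue measure on $L$ is in $\Reg$, so $n^{-1}k_n(x,x)dx\cws\omega_L$ on $L$ by Lemma~\ref{lem:var}(c). The densities being uniformly bounded near $E$, it follows that
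\[
\frac1n\int_Ek_n(x,x)\,dx\to\omega_L(E).
\]

For $x\in E$ let $P_x(y):=k_n(x,y)(1-(x-y)^2)^b$, which lies in $\Pc_{n-1}$. For every real $\theta$,
\[
K_n(\mu;x)\ge\frac{P_x(x)^2}{\int P_x^2d\mu}\ge2\theta k_n(x,x)-\theta^2\int P_x^2d\mu.
\]
Take $\theta=1/w(x)$ and integrate over $E$ against $w\,dx$:
\begin{equation}\label{eq:chr}
n\beta_n(E)\ge2\int_Ek_n(x,x)\,dx-\int_E\frac1{w(x)}\int P_x(y)^2\,d\mu(y)\,dx.
\end{equation}
Fix $\delta\in(0,1)$, and let $E_\delta$ be the $\delta$-neighborhood of $E$. Split the double integral into three parts.
\begin{itemize}
\item The part with $|x-y|\ge\delta$ is $O(n^2(1-\delta^2)^{2b})=o(1)$.
\item The part with $|x-y|<\delta$ and $y\in E$ is at most $(1+\eps_\delta)\int_Ek_n(x,x)dx$, where $\eps_\delta\to0$ as $\delta\to0$. Here we use the continuity of $w|_E$ and the identity $\int_Lk_n(x,y)^2dy=k_n(x,x)$.
\item In the remaining part $y\in E_\delta\setminus E$. Integrating first in $x$, we bound it by $Cn\,\mu(E_\delta\setminus E)/\min_Ew$.
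\end{itemize}
Divide (\ref{eq:chr}) by $n$, let $n\to\infty$ and then $\delta\to0$. This gives $\liminf\beta_n(E)\ge\omega_L(E)$.

Now let $\varrho\downarrow0$. The Green function $g_S:=-U^{\omega_S}-\log\cp(S)$ is nonnegative and vanishes a.e.\ on $S$. At a.e.\ $x\in S$, Fatou's theorem gives
\[
\partial_yg_S(x+iy)=\int\frac{y\,d\omega_S(u)}{(x-u)^2+y^2}\to\pi\omega_S'(x),\qquad y\downarrow0,
\]
and hence $g_S(x+iy)/y\to\pi\omega_S'(x)$. In the upper half-plane, $g_S$ is the Poisson integral of its values on $\R$. By monotone convergence,
\[
\pi^2\omega_S'(x)=\int_\R\frac{g_S(u)}{(x-u)^2}\,du\quad\text{for a.e. }x\in S.
\]
The same formula holds for $L$, and $g_L\uparrow g_S$ a.e.\ on $\R$ as $\varrho=1/j\downarrow0$. Thus $\omega_L'\uparrow\omega_S'$ a.e.\ on $S$, and (\ref{eq:E}) follows.

To finish, fix $\eps'>0$. By condition (2) and Lusin's theorem, there is a compact set $E\subset D_h$ as above such that $h|_E$ is continuous and $\omega_S(D_h\setminus E)<\eps'$. By (2) again, the right side of (\ref{eq:E}) equals $\omega_S(E)$. Choose a compact $E'\subset S\setminus D_h$ with $\omega_S(S\setminus(D_h\cup E'))<\eps'$. Let $\tau$ be a continuous function on $S$ with $|\tau|\le1$ and $\tau=h$ on $E\cup E'$.

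Since $h$ is continuous at each point of $E'$, we have $|h-\tau|<\eps'$ on a relatively open set $O\supset E'$ disjoint from $E$. By Lemma~\ref{lem:var}(c), $\beta_n\cws\omega_S$, so $\liminf\beta_n(O)\ge\omega_S(E')$. Together with (\ref{eq:E}) this gives $\liminf\beta_n(E\cup O)\ge1-2\eps'$. The $\beta_n$ are probability measures, hence $\limsup\int|h-\tau|d\beta_n\le5\eps'$. Weierstrass' theorem allows us to replace $\tau$ by a polynomial.
\end{proof}

We can now carry out the dimension count.

\begin{lem}\label{lem:count}
Let $\lambda\in\ET$, let the scheme be admissible, let $J\subset N$ be open, and let $t>0$. Let $B_n$ be products of factors $l_\zeta$ with $\zeta\in\oC\setminus J$. Suppose that the counting measures of these points, divided by $n$ and denoted by $\alpha_n$, converge weak$^*$ to a finite measure $\alpha$ with
\begin{equation}\label{eq:asym}
\int\im\frac1{x-\zeta}\,d\alpha(\zeta)=0,\qquad x\in J\cap\R.
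\end{equation}
Put $\gamma:=\gamma(\frac12U^\alpha-U^\sigma,t)$. Then for each $\eps>0$ there exist $r\in(0,\dist(S,\partial N))$ and polynomials $T_n$ of degree $o(n)$, uniformly bounded on $[-1,1]$, with the following property. Let
\[
V_n:=\tfrac12U_r^{\alpha_n}-U_r^{\sigma_n},\qquad d\mu_n:=e^{-2nV_n}d\mu.
\]
If $m_n/n\to t$, and if $X_n$ are linear subspaces of $\Pc_{m_n-1}$ such that
\begin{equation}\label{eq:small}
\sup\left\{\left|\int|f|^2T_nQ_sB_n\frac{d\lambda}{v_{2n}}\right|:\ f\in X_n,\ \int|f|^2d\mu_n\le1\right\}\to0,
\end{equation}
then $\liminf n^{-1}\codim X_n\ge\gamma(J)-\eps$.
\end{lem}

\begin{proof}
The measure $\gamma$ has no atoms. So there is a smooth $\chi:\R\to[0,1]$, compactly supported in $(J\cap\R)\setminus S'$, with $\int\chi\,d\gamma>\gamma(J)-\eps/2$. Take $r$ smaller than $\dist(S,\partial N)$ and $\dist(\supp\chi,\partial J)$. By \ref{A:mon} we may also assume that $\gamma_r:=\gamma(\frac12U_r^\alpha-U^\sigma,t)$ satisfies
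\[
\int\chi\,d\gamma_r>\gamma(J)-\eps/2.
\]
The $V_n$ converge in $C^2[-1,1]$ to a function equal to $\frac12U_r^\alpha-U^\sigma$ on $S$. Moreover,
\begin{equation}\label{eq:major}
|B_n/v_{2n}|\le e^{-2nV_n}\ \text{ on }S,\quad\text{with equality on }S\cap\supp\chi.
\end{equation}
Let $d$ be the integer of Lemma~\ref{lem:var}(a). By Lemma~\ref{lem:mean}, there is a polynomial $\tau$ with $|\tau|\le1$ on $S$ and $\limsup\int|h-\tau|d\beta_n<\eps/(2d)$.

Let $\vartheta_n$ be a smooth branch of $\arg(B_n/v_{2n})$ on $J\cap\R$. By (\ref{eq:sym}) and (\ref{eq:asym}),
\[
\vartheta_n'(x)=n\int\im\frac1{x-\zeta}\,d(\alpha_n-2\sigma_n)(\zeta)=o(n)
\]
uniformly on $\supp\chi$. Hence the functions $\Phi_n:=\chi\bar\tau e^{-i\vartheta_n}/Q_s$, extended by zero, are uniformly bounded and have derivatives $o(n)$ on $[-1,1]$. By Jackson's theorem, there are polynomials $T_n$ of degree $o(n)$ with $T_n-\Phi_n\to0$ uniformly on $[-1,1]$. In view of (\ref{eq:major}),
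\[
T_nQ_sB_n\frac{d\lambda}{v_{2n}}=\psi_n\,d\mu_n,\qquad\text{where }\psi_n=\chi\bar\tau h+o(1)\text{ uniformly on }S.
\]
In particular, $|\psi_n|\le1+o(1)$ and $|\psi_n-\chi|\le|h-\tau|+o(1)$.

We estimate $\mathcal T_n:=\int\psi_n(x)K_{m_n}(\mu_n;x)\,d\mu_n(x)$ in two ways. By parts (a) and (c) of Lemma~\ref{lem:var},
\[
\liminf\frac{\re\mathcal T_n}n\ge\int\chi\,d\gamma_r-d\cdot\limsup\int|h-\tau|\,d\beta_{dn}\ge\gamma(J)-\eps.
\]
On the other hand, $K_{m_n}(\mu_n;\cdot)=\sum_j|f_j|^2$ for every $L^2(\mu_n)$-orthonormal basis $\{f_j\}$ of $\Pc_{m_n-1}$. Choose one that extends a basis of $X_n$. By (\ref{eq:small}), the elements of $X_n$ contribute $o(n)$ to $\mathcal T_n$ in total. Each of the others contributes at most $1+o(1)$ in modulus. Thus $|\mathcal T_n|\le\codim X_n+o(n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $\nu_n\cws\nu$ on $\oC$ along a subsequence. We must show that $\nu=\hs$.

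\smallskip
{\it Step 1: the basic inequality.} Let $J\subset N$ be open with $\nu(\partial J)=0$. Put $\nu^{\rm in}:=\nu|_J$ and $\nu^{\rm out}:=\nu-\nu^{\rm in}$. Let $\kappa$ be a finite positive measure on $\partial J$ such that $\alpha:=\nu^{\rm out}+\kappa$ satisfies (\ref{eq:asym}) and
\[
t:=\tfrac12\big(1+\nu(J)-|\kappa|\big)>0.
\]
We claim that
\begin{equation}\label{eq:basic}
\gamma\big(\tfrac12U^{\alpha}-U^\sigma,\,t\big)(J)\le\nu(J).
\end{equation}

Write $q_n=q_{n,1}q_{n,2}$, where $q_{n,1}$ collects the factors $l_\zeta$ with $\zeta\in J$. Its degree $k_n$ satisfies $k_n/n\to\nu(J)$. Let $M_n$ be products of factors $l_\zeta$, $\zeta\in\partial J$, whose zero counting measures divided by $n$ tend to $\kappa$. Apply Lemma~\ref{lem:count} with $B_n:=q_{n,2}M_n$ and any $\eps>0$, and put
\[
m_n:=\big\lfloor(n+k_n-\deg M_n-\deg T_n-s)/2\big\rfloor.
\]
Then $m_n/n\to t$. Let $X_n$ consist of the multiples of $q_{n,1}$ in $\Pc_{m_n-1}$, so that $\codim X_n\le k_n$. For $f=q_{n,1}f_1\in X_n$ we have, on $\R$,
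\[
|f|^2T_nQ_sB_n=(f_1f^*M_nT_n)\,Q_sq_n.
\]
The degree of $f_1f^*M_nT_n$ is at most $2m_n-2-k_n+\deg M_n+\deg T_n<n-s$. By (\ref{eq:orth}), the integrals in (\ref{eq:small}) vanish. The lemma now gives (\ref{eq:basic}), since $\eps$ is arbitrary.

\smallskip
{\it Step 2: $\nu$ is carried by $S$.} Suppose not. Then for a suitable small $\varrho$ the set $J:=\{z:\dist(z,S)<\varrho\}$ lies in $N$ and satisfies $\nu(\partial J)=0$ and $\nu(J)<1$. The open set $H:=\C\setminus(\overline J\cup\R)$ consists of two domains, one in each half-plane. Let $\nu'$ be obtained from $\nu^{\rm out}$ by sweeping its part in $H$ onto $\partial H$ by harmonic measure. From every point of $H$, the set $\R\setminus\overline J$ has positive harmonic measure. As $\nu^{\rm out}(\partial J)=0$, it follows that $\nu'(\partial J)<|\nu^{\rm out}|=1-\nu(J)$.

Let $\kappa$ be the image of $\nu'|_{\partial J}$ under complex conjugation. For $x\in J\cap\R$, the function $\zeta\mapsto\im(1/(x-\zeta))$ is continuous on $\oC\setminus J$ and harmonic in $H$. It vanishes on $(\R\cup\{\infty\})\setminus J$ and changes sign under conjugation. Therefore $\nu^{\rm out}+\kappa$ satisfies (\ref{eq:asym}). Since $|\kappa|<1-\nu(J)$, we have $t>\nu(J)$. But $J\supset S$, so the left side of (\ref{eq:basic}) equals $t$. This is a contradiction.

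\smallskip
{\it Step 3: identification of $\nu$.} Let $\nu_*:=\gamma(U^\nu-2U^\sigma,1)$, with constant $c_*$ and support $S_*$. We show that $\nu_*\le\nu$.

Let $E\subset S_*$ be compact, and let $J:=\{z:\dist(z,E)<\varrho\}\subset N$ with $\nu(\partial J)=0$. By Step 2, $\nu^{\rm out}$ lives on $\R$, so Step 1 applies with $\kappa=0$. Thus
\begin{equation}\label{eq:gJ}
\gamma(J)\le\nu(J),\qquad\text{where }\gamma:=\gamma\big(\tfrac12U^{\nu^{\rm out}}-U^\sigma,\tfrac12(1+\nu(J))\big).
\end{equation}
Let $c$ be the equilibrium constant of $\gamma$. Put $\xi:=\nu_*+\nu^{\rm in}$, which has the same mass as $2\gamma$, and $\Theta:=2U^\sigma-U^{\nu^{\rm out}}$. The equilibrium conditions read
\begin{align*}
U^{2\gamma}-2c&\ge\Theta\ \text{ q.e.\ on }S,&U^{2\gamma}-2c&\le\Theta\ \text{ on }\supp\gamma,\\
U^{\xi}-c_*&\ge\Theta\ \text{ q.e.\ on }S,&U^{\xi}-c_*&\le\Theta\ \text{ on }S_*.
\end{align*}
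Hence $U^{2\gamma}-2c\le U^\xi-c_*$ q.e.\ on $\supp\gamma$, and the reverse inequality holds q.e.\ on $S_*$. By the principle of domination,
\begin{equation}\label{eq:touch}
U^{2\gamma}\le U^\xi+2c-c_*\ \text{ in }\C,\quad\text{with equality q.e.\ on }S_*.
\end{equation}

De la Vall\'ee Poussin's theorem (\ref{A:pr}) requires finite potentials, so we truncate. Let $\xi_0:=\xi|_{S_*}$. The function $\Theta$ is bounded above on $S$, and potentials of measures on $S$ are nonnegative on $S$. Therefore $U^{2\gamma}$ is bounded on $\supp\gamma$, and both $U^{\xi_0}$ and $U^{\xi-\xi_0}$ are bounded on $S_*$. By the maximum principle, $U^{2\gamma}$ and $U^{\xi_0}$ are bounded in the unit disk. In particular, $\xi_0$ does not charge polar sets.

For $M>0$, the superharmonic function $\min\{U^{\xi-\xi_0},M\}$ coincides with $U^{\xi-\xi_0}$ near infinity. So it is the potential of a compactly supported positive measure $\xi_1$. If $M$ is large, then (\ref{eq:touch}) remains true in the unit disk with $\xi_0+\xi_1$ in place of $\xi$. De la Vall\'ee Poussin's theorem now gives $\xi_0\le2\gamma$. Together with (\ref{eq:gJ}),
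\[
\nu_*(E)+\nu(E)=\xi_0(E)\le2\gamma(J)\le2\nu(J).
\]
Letting $\varrho\to0$, we get $\nu_*(E)\le\nu(E)$. So $\nu_*\le\nu$, and since both are probability measures, $\nu=\nu_*$.

Thus $\nu$ has finite energy, $U^\nu-U^\sigma\ge c_*/2$ q.e.\ on $S$, and $U^\nu-U^\sigma\le c_*/2$ on $\supp\nu$. By \ref{A:eq} and \ref{A:bal}, $\nu=\gamma(-U^\sigma,1)=\hs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
If $p_n$ and $q_n$ have a common zero that is not an interpolation point, cancelling it preserves (\ref{eq:def}). So we may assume that they have no common zero in $N$. The poles of $\Pi_n$ in $N$ are then exactly the zeros of $q_n$ in $N$. By Theorem~\ref{thm:zeros}, these number $n-o(n)$ and have limit distribution $\hs$. As $\Pi_n$ has at most $n$ poles, the result follows.
\end{proof}

For convergence in capacity we use the following standard observation.

\begin{lem}\label{lem:cap}
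Let $f_n$ be holomorphic in an open set $\Omega\subset\C$. If $n^{-1}\log|f_n|$ converges in $L^1_{\rm loc}(\Omega)$ to a harmonic function $u$, then it converges to $u$ in capacity in $\Omega$.
\end{lem}

\begin{proof}
Let $K$ be compact and $K\subset\Omega'\Subset\Omega$. Taking Laplacians shows that $f_n$ has $o(n)$ zeros in $\Omega'$. Let $b_n$ be the monic polynomial with these zeros. Then $n^{-1}\log|b_n|\to0$ in $L^1(\Omega')$, so the harmonic functions $n^{-1}\log|f_n/b_n|$ tend to $u$ uniformly on $K$. Finally, $|b_n|\le e^{o(n)}$ on $K$, and the set $\{|b_n|\le e^{-\eps n}\}$ is empty or has capacity $e^{-\eps n/\deg b_n}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Let $c_\sigma$ be the constant in \ref{A:bal}, and put
\[
u_n:=\frac1n\log|W_n|,\qquad u:=U^{\hs}-2c_\sigma.
\]
We claim that $u_n\to u$ in $L^1_{\rm loc}(\C\setminus S)$. The $u_n$ are subharmonic in $\C\setminus S$, and by (\ref{eq:herm}) with $P=1$ they are locally uniformly bounded above there. By \ref{A:sub}, it suffices to show that every subsequential limit $\tilde u$, possibly $\equiv-\infty$, equals $u$.

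\smallskip
{\it Upper bound.} Let $r<\dist(S,\partial N)$, $V_n:=U_r^{\nu_n}-2U_r^{\sigma_n}$ and $d\mu_n:=e^{-2nV_n}d\mu$. Then $|q_n/v_{2n}|\le e^{-nV_n}$ on $S$. Take $P=\phi_{n-s}(\mu_n;\cdot)$ in (\ref{eq:herm}). The Cauchy--Schwarz inequality gives $|P(z)W_n(z)|\le C/\dist(z,S)$. By Theorem~\ref{thm:zeros} and Lemma~\ref{lem:var}(b),
\[
\limsup u_n\le U^{\gamma_r}-c_r\quad\text{in }\C\setminus I,
\]
where $\gamma_r$ and $c_r$ are the equilibrium measure of mass $1$ and its constant for the field $U_r^{\hs}-2U^\sigma$. As $r\downarrow0$, this field increases to $U^{\hs}-2U^\sigma$, whose equilibrium measure is $\hs$ and whose constant is $2c_\sigma$. By \ref{A:mon}, $\limsup u_n\le u$ off $I$. Hence $\tilde u\le u$ in $\C\setminus S$.

\smallskip
{\it Lower bound.} Suppose that $\tilde u\not\equiv u$. Since $u$ is harmonic in the domain $\C\setminus S$, the maximum principle gives $\tilde u<u$ everywhere in it. By \ref{A:sub}, there is $\delta>0$ such that $u_n\le u-\delta$ on $\Gamma:=\{|z|=2\}$ for all large $n$ in the subsequence. Choose $\eps>0$ with $4\eps\max_\Gamma g_S<\delta$.

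Take $J:=N$ and factor $q_n=q_{n,1}q_{n,2}$ as in Step 1 above. We apply Lemma~\ref{lem:count} with $B_n:=q_{n,2}$ and $t:=1+2\eps$; here $\alpha=0$ by Theorem~\ref{thm:zeros}. Let $T_n$ and $\mu_n$ now be those provided by the lemma. The equilibrium measure is $\gamma=\hs+2\eps\omega_S$, and its constant $c$ satisfies
\[
c-U^\gamma=c_\sigma-U^{\hs}+2\eps g_S.
\]
Let $m_n:=\lfloor tn\rfloor$, and let $X_n$ consist of the multiples of $q_{n,1}$ in $\Pc_{m_n-1}$. For $f\in X_n$, formula (\ref{eq:herm}) with $P=1$ and Cauchy's formula give
\begin{equation}\label{eq:cont}
\int|f|^2T_nQ_sB_n\frac{d\lambda}{v_{2n}}=\frac1{2\pi i}\oint_\Gamma\frac{ff^*}{q_{n,1}}\,T_nW_n\,dz.
\end{equation}
If $\int|f|^2d\mu_n\le1$, then Lemma~\ref{lem:var}(b) gives, uniformly on $\Gamma$ and in $f$,
\[
|ff^*|\le K_{m_n}(\mu_n;\cdot)\le\exp\{2n(c_\sigma-U^{\hs}+2\eps g_S)+o(n)\}.
\]
Also $|q_{n,1}|=\exp\{-nU^{\hs}+o(n)\}$ on $\Gamma$, and $|T_n|\le e^{o(n)}$ there by the Bernstein--Walsh inequality. So (\ref{eq:cont}) is at most $\exp\{n(4\eps\max_\Gamma g_S-\delta)+o(n)\}$ in modulus, and (\ref{eq:small}) holds. The lemma yields
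\[
\liminf n^{-1}\codim X_n\ge\gamma(J)-\eps=1+\eps.
\]
This is impossible, because $\codim X_n\le\deg q_{n,1}\le n$. The claim is proved.

\smallskip
By Theorem~\ref{thm:zeros}, $n^{-1}\log|Q_sq_n|\to-U^{\hs}$ in $L^1_{\rm loc}(\C)$. Applying Lemma~\ref{lem:cap} to $W_n$ and to $Q_sq_n$, we obtain
\begin{equation}\label{eq:quot}
\left|\frac{F-\Pi_n}{v_{2n}}\right|^{1/2n}=\left|\frac{W_n}{Q_sq_n}\right|^{1/2n}\to e^{U^{\hs}-c_\sigma}\quad\text{in capacity in }\C\setminus S.
\end{equation}
By the same lemma, $|v_{2n}|^{1/2n}\to e^{-U^\sigma}$ in capacity off $\supp\sigma$. Since $G^\sigma=U^\sigma-U^{\hs}+c_\sigma$, this proves (\ref{eq:rate}).

On a compact set $K\subset\C\setminus S$ we have $|v_{2n}|^{1/2n}\le\exp\{-U_r^{\sigma_n}\}$, and the right side tends to $\exp\{-U_r^\sigma\}$ uniformly. As $r\downarrow0$, the continuous functions $U^{\hs}-c_\sigma-U_r^\sigma$ decrease to $-G^\sigma$, so their maxima on $K$ decrease to $\max_K(-G^\sigma)<0$. Together with (\ref{eq:quot}), this proves (\ref{eq:upper}) and the last assertion.
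\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
We follow the argument of Gonchar's lemma \cite[Lem.~1]{Gon75b}. Let $\eta$ be the only singularity of $F$ in the closure of $\Delta:=\{|z-\eta|<3\varrho\}$. Suppose that, along a subsequence, $\Pi_n$ has fewer than $m(\eta)$ poles in $\Delta$. Let $b_n$ be the monic polynomial with these poles as zeros. We may assume that $b_n\to b$, where $b$ is monic and $\deg b<m(\eta)$.

The map $z\mapsto|z-\eta|$ does not increase capacity. So by Theorem~\ref{thm:cap} there are circles $\Gamma_n$, centered at $\eta$ and with radii in $[\varrho,2\varrho]$, such that $\max_{\Gamma_n}|F-\Pi_n|\to0$. For every $j\ge0$,
\[
\oint_{\Gamma_n}z^jb_nF\,dz=\oint_{\Gamma_n}z^jb_n(F-\Pi_n)\,dz\to0.
\]
Hence all the functions $z^jbF$ have zero residue at $\eta$. This means that $bF$ is holomorphic at $\eta$, contrary to $\deg b<m(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
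Now $S=[-1,1]$. We write $\omega:=\omega_S$, and $\|\cdot\|$ for the supremum norm on $S$. If $w>0$ a.e., we are in case (A), and the conclusions hold.

Suppose that the conclusions hold for $\lambda=\mu$. Let $q_n$ be the monic orthogonal polynomials of $\mu$. By (\ref{eq:herm}) with $P=q_n$, the error $F-\Pi_n$ is comparable on $[2,3]$ to $q_n^{-2}\int q_n^2d\mu$. The limit distribution of the poles and (\ref{eq:rate}) then give $(\int q_n^2d\mu)^{1/2n}\to1/2$, that is, $\mu\in\Reg$. So it only remains to prove the second part of the theorem.

\smallskip
{\it Reduction to a density statement.} Choose a compact set $Z\subset S$ with $\mu(Z)=0$ and $4a:=\omega(Z)>0$. Let $\mathcal B$ be the closed unit ball of real $L^\infty(\mu)$ with the weak$^*$ topology. It is compact and metrizable.

The functions with $|h|=1$ $\mu$-a.e.\ form a $G_\delta$ subset of $\mathcal B$, because $h\mapsto\int h^2d\mu$ is lower semicontinuous. This subset is dense. Indeed, since $\mu$ has no atoms, on each interval of a fine partition we can replace $h$ by a $\pm1$-valued function with the same integral.

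Fix $\zeta\in\C\setminus\R$. Choose $b>1$ such that $|P(z)|\le b^{\deg P}\|P\|$ for all polynomials $P$ and $|z-\zeta|\le1$. Let $\Delta:=\{|z-\zeta|\le\varrho\}$, where
\[
0<\varrho<|\im\zeta|/2,\qquad\varrho^a<(2b)^{-2}.
\]
For $j\ge1$, let $\mathcal G_j$ be the set of $h\in\mathcal B$ for which there is $n\ge j$ such that, for the measure $h\,d\mu$:
\begin{itemize}
\item the $n\times n$ Hankel determinant of the moments is nonzero;
\item $\Pi_n$ has at least $an$ poles in the interior of $\Delta$;
\item $|\Pi_n|>j$ on $\Delta$.
\end{itemize}
When the determinant is nonzero, $p_n$ and the monic $q_n$ are coprime and depend continuously on the first $2n$ moments. Hence $\mathcal G_j$ is open. We shall prove that it is dense. Baire's theorem, applied to all $j$ and to all $\zeta,\varrho$ as above with rational coordinates, then produces the required $h$.

Consider step functions $h_0=\sum_ic_i1_{E_i}$, where $-1<c_i<1$ and the $E_i$ are finitely many disjoint closed intervals in $S\setminus Z$. They are dense in $\mathcal B$, because $\mu(Z)=0$ and $\mu$ has no atoms. So it suffices to approximate such an $h_0$ by elements of $\mathcal G_j$.

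\smallskip
{\it A quadrature with few nodes.} Choose disjoint relatively open intervals $O_i\supset E_i$ in $S\setminus Z$, so that $\sum_i\omega(O_i)\le1-4a$. For $\delta>0$, consider the $n$-point Gauss quadrature of the measure $\mu|_{E_i}+e^{-2\delta n}\omega$. Let $Y$ be its monic node polynomial. Comparison with the Chebyshev polynomial gives
\[
\frac{\|Y\|^2}{2n+1}\le\int Y^2d\omega\le e^{2\delta n}(\mu(S)+1)4^{1-n}.
\]
By \ref{A:disc}, the number of nodes in $O_i$ is at most $n(\omega(O_i)+C\sqrt\delta+o(1))$. Fix $\delta$ so small that the sum of these numbers over $i$ is at most $(1-3a)n$ for large $n$.

The nodes outside $O_i$ carry exponentially small total weight. To see this, take a real polynomial $y_i$ with $|y_i|\le1/2$ on $E_i$ and $|y_i|\ge1$ on $S\setminus O_i$. Let $l:=\lfloor\delta'n\rfloor$, with $\delta'>0$ so small that $\deg y_i^{2l}<2n$ and $\|y_i\|^{2l}\le e^{\delta n}$. The quadrature is exact for $y_i^{2l}$, so the weight in question is at most $4^{-l}\mu(E_i)+e^{-\delta n}$.

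Discard these nodes, and add up the quadratures with the coefficients $c_i$. We obtain real measures $\lambda_n$ on $S$, of bounded total variation and with at most $(1-3a)n$ atoms, such that for some $\delta''>0$ and all large $n$
\begin{equation}\label{eq:quad}
\left|\int P\,d\lambda_n-\int Ph_0\,d\mu\right|\le e^{-\delta''n}\|P\|,\qquad P\in\Pc_{2n-1}.
\end{equation}
Put $k:=\lceil an\rceil$. By adding atoms of very small mass and decreasing $\delta''$, we may assume that $\lambda_n$ has exactly $n-2k$ atoms.

\smallskip
{\it Use of the spare poles.} The rational function
\[
R_n(z):=\int\frac{d\lambda_n(x)}{z-x}+(2b)^{-2n}\left(\frac1{(z-\zeta)^k}+\frac1{(z-\bar\zeta)^k}\right)
\]
has exact degree $n$. It has $k$ poles at $\zeta$, and $\min_\Delta|R_n|\to\infty$ by the choice of $\varrho$. On real polynomials of degree less than $2n$, define the real linear functional
\[
\Lambda_n(P):=\frac1{2\pi i}\oint PR_n\,dz-\int Ph_0\,d\mu,
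\]
the contour being a large circle. By (\ref{eq:quad}) and Cauchy's estimates at $\zeta$ and $\bar\zeta$,
\[
|\Lambda_n(P)|\le(e^{-\delta''n}+2\cdot4^{-n})\|P\|.
\]
Since $\mu\in\Reg$, \ref{A:reg} gives $\|P\|^2\le e^{o(n)}\int P^2d\mu$, and therefore $\|P\|\le e^{o(n)}\int|P|\,d\mu$. By the Hahn--Banach theorem, $\Lambda_n(P)=\int Ph_n\,d\mu$ for some real $h_n$ with $\|h_n\|_{L^\infty(\mu)}\to0$.

For large $n$ we have $h_0+h_n\in\mathcal B$, and the Cauchy transform of $(h_0+h_n)\,d\mu$ equals $R_n+O(z^{-2n-1})$ at infinity. So its $n$-th approximant is $R_n$. The Hankel determinant is nonzero because $R_n$ has exact degree $n$. Thus $h_0+h_n\in\mathcal G_j$ for large $n$, and $h_0+h_n\to h_0$.
\end{proof}

\section{Examples}\label{sec:ex}

1. Let $E\subset[-1,1]$ be a Borel set such that both $E$ and its complement meet every subinterval in positive measure. Let $f=1$ on $E$ and $f=-1$ elsewhere. No version of $f$ is continuous at any point, yet Corollary~\ref{cor:L1} applies.

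\smallskip
\noindent
2. Let $\mu$ be the probability measure on $[-1,1]$ that gives the left half of each dyadic subinterval one third of the mass of that subinterval. It is singular and non-atomic. It satisfies $\mu([x-\delta,x+\delta])\ge c\delta^{\log_23}$, so $\mu\in\Reg$. Theorems~\ref{thm:poles} and \ref{thm:cap} apply to $h\,d\mu$ for every Riemann integrable unimodular $h$. By Theorem~\ref{thm:sharp}, they fail for some $h$ with values $\pm1$. Thus, in the class $\mathbf{BVT}$ of \cite{BY08}, the hypothesis on the argument can be greatly weakened but cannot be deleted.

\smallskip
\noindent
3. Let $\lambda$ be the arcsine distribution on $[-1,1]$ and $v_{2n}(z)=z^{2n}-3^{2n}$. Then $\sigma$ is uniform on $\{|z|=3\}$, and $|v_{2n}|^{1/2n}\to\max\{|z|,3\}$ off this circle. The lemniscates $\{|v_{2n}|^{1/2n}\le2\}$ approach the circle and have capacity $2$. By (\ref{eq:quot}), the limit (\ref{eq:rate}) does not hold in capacity on an annulus around $\supp\sigma$. The two-sided limit in \cite[Thm.~2.3]{BY08} should therefore also be read off $\supp\sigma$.

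\section*{Appendix}

We list the quoted results. The abbreviation q.e.\ means outside a set of logarithmic capacity zero, and $\mathcal I[\gamma]:=\int U^\gamma d\gamma$ is the energy. Functions $f_n$ converge to $f$ {\it in capacity} in an open set $\Omega$ if $\cp\{z\in K:|f_n-f|\ge\eps\}\to0$ for all compact $K\subset\Omega$ and all $\eps>0$. If two sequences of Borel subsets of a fixed disk have capacities tending to zero, so do their unions \cite[Thm.~5.1.4]{Ran}.

\begin{enumerate}
\renewcommand{\theenumi}{A.\arabic{enumi}}
\renewcommand{\labelenumi}{\bf\theenumi}

\item\label{A:eq} {\it Weighted equilibrium} \cite[Thms.~I.1.3, I.3.3, III.3.1]{SaT}. Let $t>0$, and let $V:S\to(-\infty,\infty]$ be lower semicontinuous and finite on a set of positive capacity. A unique measure $\gamma=\gamma(V,t)$ minimizes $\mathcal I[\gamma]+2\int Vd\gamma$ among positive measures of mass $t$ on $S$. It is the only such measure of finite energy for which, with some constant $c=c(V,t)$,
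\[
U^\gamma+V\ge c\ \text{ q.e.\ on }S,\qquad U^\gamma+V\le c\ \text{ on }\supp\gamma.
\]
If $V$ is continuous and $m_n/n\to t$, the minimum of $\max_S|Pe^{-nV}|$ over monic $P$ of degree $m_n$ is $e^{-nc+o(n)}$.

\item\label{A:mon} {\it Increasing fields.} If $V_j\uparrow V$ are as above, then $\gamma_j:=\gamma(V_j,t)\cws\gamma:=\gamma(V,t)$ and $c(V_j,t)\to c(V,t)$. Indeed, if $\gamma_j\cws\gamma'$ along a subsequence, then $\liminf\mathcal I[\gamma_j]\ge\mathcal I[\gamma']$ and $\liminf\int V_jd\gamma_j\ge\int Vd\gamma'$. Also
\[
\mathcal I[\gamma_j]+2\int V_j\,d\gamma_j\le\mathcal I[\gamma]+2\int V\,d\gamma.
\]
So $\gamma'=\gamma$ and both terms converge. Finally, $t\,c(V,t)=\mathcal I[\gamma]+\int Vd\gamma$, and likewise for $V_j$.

\item\label{A:pr} {\it Classical principles} \cite[Thm.~I.6.9, Sec.~II.3, Thm.~IV.4.5]{SaT}. All measures here are positive and finite, with supports in a fixed compact set.

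{\it Lower envelope:} if $\alpha_n\cws\alpha$, then $\liminf U^{\alpha_n}=U^\alpha$ q.e.

{\it Domination:} if $\gamma\ne0$ has finite energy, $|\alpha|\le|\gamma|$, and $U^\gamma\le U^\alpha+c$ holds $\gamma$-a.e., then it holds everywhere.

{\it Maximum principle:} if $U^\gamma\le c$ on $\supp\gamma$, then $U^\gamma\le c$ everywhere.

{\it De la Vall\'ee Poussin:} if $U^\gamma$ and $U^\alpha$ are finite and $U^\gamma\le U^\alpha+c$ in a domain, then $\alpha(B)\le\gamma(B)$ for every Borel subset $B$ of the domain on which equality holds.

\item\label{A:bal} {\it Balayage} \cite[Secs.~II.4, II.5]{SaT}. Let $\sigma$ be a probability measure with compact support in $\oC\setminus S$. Its balayage $\hs$ is a probability measure of finite energy on $S$, and $U^{\hs}-U^\sigma$ equals a constant $c_\sigma$ q.e.\ on $S$. Thus $\hs=\gamma(-U^\sigma,1)$. The Green potential of $\sigma$ is $G^\sigma=U^\sigma-U^{\hs}+c_\sigma$; it is positive and lower semicontinuous in $\C\setminus S$. For $\sigma=\delta_\infty$ one gets $\hs=\omega_S$ and $G^\sigma=g_S$.

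\item\label{A:reg} {\it Regular measures} \cite[Secs.~3.1, 3.2, 4.1, 4.2]{StT}. A positive measure $\mu$ with support $S$ is in $\Reg$ if the $n$-th root of the leading coefficient of $\phi_n(\mu;\cdot)$ tends to $1/\cp(S)$. In this case $\limsup|\phi_n(\mu;x)|^{1/n}\le1$ q.e.\ on $S$. If moreover $S$ is an interval, then $\max_S|P|\le e^{o(n)}\|P\|_{L^2(\mu)}$ uniformly for $P\in\Pc_n$. Each of the following implies $\mu\in\Reg$: $\omega_S$ is absolutely continuous with respect to $\mu$; or $\mu([x-\delta,x+\delta])\ge c\delta^L$ for some $c,L>0$ and all $x\in S$, $0<\delta<1$.

\item\label{A:sub} {\it Subharmonic functions} \cite[Thm.~4.1.9]{Hor}. Let $u_n$ be subharmonic and locally uniformly bounded above in a domain. Then either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\tilde u$. Along that subsequence, $\limsup u_n=\tilde u$ a.e., and
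\[
\limsup\max_K(u_n-f)\le\max_K(\tilde u-f)
\]
for every compact $K$ and continuous $f$.

\item\label{A:disc} {\it Discrepancy} \cite{ET40b}. Let $Y$ be a monic polynomial of degree $n$ with all zeros in $[-1,1]$, and suppose that $\max_{[-1,1]}|Y|\le A\,2^{-n}$. Then the number of zeros of $Y$ in any subinterval $O$ differs from $n\,\omega_{[-1,1]}(O)$ by at most $C\sqrt{n\log A}$, where $C$ is an absolute constant.
\end{enumerate}

\end{document}
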